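# Sharp $L^p$ maximal regularity for Kolmogorov equations with convex potentials in infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Prato and Lunardi proved three maximal $L^2$ estimates for the Kolmogorov equation $\lambda u-Ku=f$ of a convex gradient system in a Hilbert space. We find the exact range of exponents $p>1$ for which these estimates hold in $L^p$, and the best constant. For $1<p\le2$ they hold jointly with constant $1/(p-1)$, with no Sobolev regularity assumption on the potential. For every covariance, every potential and every $\lambda>0$, the $L^p$ norm of $D^2(\lambda-K)^{-1}$ equals $2/(p-1)$. For every covariance there is a smooth convex potential for which all three estimates fail for every $2<p<\infty$.

## 1. Introduction

### 1.1 Setting

Let $H$ be an infinite-dimensional separable real Hilbert space. Let $Q$ be a positive injective trace class operator with orthonormal eigenbasis $Qe_k=\lambda_ke_k$. Put $x_k=\langle x,e_k\rangle$, $A=-\frac12Q^{-1}$ and $\mu=N(0,Q)$. Our standing assumption is:

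**(H)** $U:H\to\mathbb R\cup\{+\infty\}$ is convex, lower semicontinuous and bounded below, and $\mu(U<\infty)>0$.

Adding a constant, we take $U\ge0$. Let $\nu=Z^{-1}e^{-2U}\mu$ be the associated probability measure. We write $|\cdot|$ for the norm of $H$, $\|\cdot\|$ for the Hilbert–Schmidt norm, and $\|\cdot\|_p$ for the norm of $L^p(\nu)$. For $\lambda>0$ we study
$$\lambda u-\tfrac12\operatorname{Tr}D^2u-\langle Ax-DU(x),Du\rangle=f.\tag{1.1}$$

Let $\mathcal FC_b^k$ be the space of $C_b^k$ functions of finitely many coordinates. Let $W^{1,2}$ and $\mathcal W^p$ be the completions of $\mathcal FC_b^\infty$ in the respective norms
$$\|u\|_2+\|Du\|_2,\qquad \|u\|_p+\|Q^{-1/2}Du\|_p+\|D^2u\|_p .$$
By Lemma 2.1 these are spaces of functions. In the notation of [DL1], $\mathcal W^p\subset W^{2,p}(H,\nu)\cap W^{1,p}_{-1/2}(H,\nu)$.

Let $K$ be the generator of the Dirichlet form $\frac12\int|Du|^2d\nu$ on $W^{1,2}$. The weak solution of (1.1) is $u=R_\lambda f$, where $R_\lambda=(\lambda-K)^{-1}$. The operator $\lambda R_\lambda$ acts as a contraction on every $L^p(\nu)$.

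### 1.2 Previous results

Da Prato and Lunardi [DL1] assume (H) and $U\in W^{1,2}_{1/2}(H,\mu)$, the Malliavin Sobolev space. For $f\in L^2(\nu)$ they bound the $L^2$ norms of
$$S_1u=\|D^2u\|,\qquad S_2u=|Q^{-1/2}Du|,\qquad S_3u=\langle D^2U\,Du,Du\rangle^{1/2}$$
by a constant times $\|f\|_2$. The third bound is proved for $U\in C^2(H)$ and in one further example.

The extensions to convex domains and Wiener spaces [DL2, CF1, CF2, ACF] are also $L^2$ results. So is the Hessian estimate on $\mathrm{RCD}(K,\infty)$ spaces [Gi], which applies to log-concave measures.

For $p\ne2$, the best results I know are the following.

* For $U=0$, the estimates for $S_1$ and $S_2$ hold for all $1<p<\infty$ [Sh, CG]. For the number operator $\mathcal N$ of the standard Gaussian measure, Chen, Chewi, Lu and Zhang [CCLZ] proved $\|D^2\mathcal N^{-1}\|_{p\to p}\le24/(p-1)$ for $1<p\le2$, and showed that this order is optimal.
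* For the Neumann problem on convex domains of $\mathbb R^n$, $W^{2,p}$ estimates hold for $1<p\le2$ [AJ]. Corners are the classical obstruction for $p>2$. Related counterexamples on manifolds are in [MV, HMRV].
* The obstacle method of Ouyang, Spector and Stockdale [OSS] has led to abstract weak $(1,1)$ criteria for local operators; see Ouhabaz [Ou] and Bañuelos, Hormozi and Volberg [BHV, §3.2]. Combining these with [DL1], locality and interpolation gives $L^p$ bounds for $1<p<2$ with non-sharp constants.

### 1.3 New results

We first define a substitute for $\langle D^2U(x)h,h\rangle$ that makes sense under (H). The Moreau envelopes
$$U_m(x)=\inf_y\{U(y)+\tfrac m2|x-y|^2\},\qquad m\in\mathbb N,$$
are convex, have Lipschitz gradients, and satisfy $0\le U_m\uparrow U$. The Gateaux derivative $D^2U_m\geq 0$ exists $\mu$-a.e. (see [DL1, §3.2]). Put
$$\kappa_U(x,h)=\sup_{r>0}\ \liminf_{m\to\infty}\ \inf_{|h'-h|<r}\langle D^2U_m(x)h',h'\rangle\in[0,\infty].$$
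This function is measurable, and it is lower semicontinuous in $h$. If $U\in C^2(H)$, then $D^2U_m(x)\to D^2U(x)$ in operator norm [DL1, §2.3], so $\kappa_U(x,h)=\langle D^2U(x)h,h\rangle$. Define
$$\Theta u=\Big(\lambda^2u^2+\lambda|Du|^2+\tfrac14\|D^2u\|^2+\tfrac14|Q^{-1/2}Du|^2+\tfrac12\kappa_U(x,Du)\Big)^{1/2}.$$

**Theorem A.** *Assume (H). Let $\lambda>0$, $1<p\le2$ and $f\in L^p(\nu)$. Then $u=R_\lambda f\in\mathcal W^p$ and*
$$\|\Theta u\|_p\le\frac1{p-1}\|f\|_p.\tag{1.2}$$
*Moreover, for $f\in L^2(\nu)$ and $a>0$,*
$$a\,\nu(\Theta u>a)\le2\|f\|_1.\tag{1.3}$$

**Theorem B.** *For every $Q$, every $U$ satisfying (H), every $\lambda>0$ and every $1<p\le2$,*
$$\sup_{\|f\|_p=1}\|D^2R_\lambda f\|_p=\frac2{p-1}.$$

Thus the constant in (1.2) is optimal for each individual equation, even if only the Hessian term is kept.

**Theorem C.** *For every $Q$ there is a convex function $U\in C^\infty(H)$, with $U\ge0$ and $U\in W^{2,q}(H,\mu)$ for all $q<\infty$, that has the following property. For every $2<p<\infty$ and $\lambda>0$, there is a residual set of $f\in L^p(\nu)$ for which none of $S_1R_\lambda f$, $S_2R_\lambda f$, $S_3R_\lambda f$ belongs to $L^p(\nu)$.*

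The potential in Theorem C satisfies the hypotheses of [DL1] for all three estimates. In particular, even the first-order estimate for $S_2$ fails for $p>2$, although it holds for all $1<p<\infty$ when $U=0$.

Theorem A covers the reaction–diffusion and Cahn–Hilliard potentials of [DL1]. It also covers constraints to arbitrary closed convex sets of positive measure, including sets with empty interior. Taking $U=0$, $\lambda_1=\dots=\lambda_d=1$ and $\lambda\to0$ replaces the constant $24$ of [CCLZ] by $1$. By duality we also obtain the best constant in a Meyer-type divergence inequality (Corollary 4.2).

**Credit for the method.** The main new statements are the sharp estimate (1.2) under (H) alone, and Theorems B and C. Once Section 2 is available, (1.3) is an instance of the principle in [Ou, BHV]; I do not claim that its constant is optimal. The decomposition in Section 3 goes back to Brézis and Strauss [BS]. Its use for sharp $L^p$ bounds underlies the recent solution of Iwaniec's conjecture [Ag]; see also [Gu] and [BHV, §1]. The special functions in Section 3 are Burkholder's [Bu], and the integral formula relating them is in [BM].

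## 2. The $L^2$ estimate and locality

**Lemma 2.1.** *Under (H), the operators $D$, $Q^{-1/2}D$ and $(D,D^2)$ on $\mathcal FC_b^\infty$ are closable in $L^p(\nu)$ for $1\le p<\infty$.*

*Proof.* It suffices to show that each $D_k$ is closable in $L^1(\nu)$. Write $x=y+te_k$ with $y\perp e_k$. The function
$$\varrho_y(t)=\exp\big(-2U(y+te_k)-t^2/(2\lambda_k)\big)$$
is log-concave. Hence it is locally bounded away from zero on the interior $I_y$ of the interval $\{\varrho_y>0\}$.

Suppose $\varphi_n\to0$ and $D_k\varphi_n\to\psi$ in $L^1(\nu)$. Along a subsequence, for almost every $y$, both convergences hold in $L^1(\varrho_y\,dt)$, and hence in $L^1_{\rm loc}(I_y)$. Therefore $\psi=0$ a.e. on $I_y$, and so $\psi=0$ $\nu$-a.e. ∎

We use two facts from [DL1].

**(F1)** [DL1, §3.1]. If $U\in W^{1,2}_{1/2}(H,\mu)$, then $\mathcal FC_b^2\subset D(K)$, and for $\varphi\in\mathcal FC_b^2$,
$$K\varphi=\tfrac12\sum_k(D_{kk}\varphi-b_kD_k\varphi),\qquad b_k=x_k/\lambda_k+2D_kU.$$

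**(F2)** [DL1, §3.2]. If $DU$ is Lipschitz, then $\mathcal FC_b^3$ is a core for $K$, and for $u\in\mathcal FC_b^3$,
$$4\int(Ku)^2d\nu=\int\Big(\|D^2u\|^2+|Q^{-1/2}Du|^2+2\langle D^2U\,Du,Du\rangle\Big)d\nu.\tag{2.1}$$

In [DL1] this identity is written in terms of $\int\langle Du,Df\rangle d\nu$ with $f=\lambda u-Ku$; that integral equals $\lambda\|Du\|_2^2+2\|Ku\|_2^2$. By the core property, when $DU$ is Lipschitz we have $D(K)\subset\mathcal W^2$, and (2.1) holds on $D(K)$.

Let $K_m$ be the operator associated with $U_m$, and put $\nu_m=Z^{-1}e^{-2U_m}\mu$. We do not normalize $\nu_m$, since this affects neither $K_m$ nor the estimates. We have $\nu\le\nu_m\le Z^{-1}\mu$ and $d_m:=(\nu_m-\nu)(H)\to0$.

**Proposition 2.2.** *Under (H), $D(K)\subset\mathcal W^2$ and $\|\Theta R_\lambda f\|_2\le\|f\|_2$ for $f\in L^2(\nu)$. If $f$ is bounded and Borel, then $(\lambda-K_m)^{-1}f\to R_\lambda f$ weakly in $\mathcal W^2$.*

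*Proof.* We follow the approximation scheme of [DL1]. Let $f$ be bounded and Borel, $u=R_\lambda f$ and $u_m=(\lambda-K_m)^{-1}f$. Expanding $(\lambda u_m-K_mu_m)^2$ and using (2.1) gives
$$\int f^2d\nu_m=\int\Big(\lambda^2u_m^2+\lambda|Du_m|^2+\tfrac14\|D^2u_m\|^2+\tfrac14|Q^{-1/2}Du_m|^2+\tfrac12\langle D^2U_mDu_m,Du_m\rangle\Big)d\nu_m.\tag{2.2}$$
Since $\nu\le\nu_m$, the functions $u_m$ belong to $\mathcal W^2$ and are bounded there.

Put $\mathcal E(v,\varphi)=\int(\lambda v\varphi+\frac12\langle Dv,D\varphi\rangle)d\nu$. For $\varphi\in\mathcal FC_b^\infty$, the weak equation for $u_m$, (2.2) and Cauchy–Schwarz give
$$\mathcal E(u_m,\varphi)=\int f\varphi\,d\nu+O(d_m^{1/2}).$$
Hence $u_m\to u$ weakly in $W^{1,2}$. By boundedness, $u\in\mathcal W^2$ and $u_m\to u$ weakly in $\mathcal W^2$. Moreover,
$$\mathcal E(u_m,u_m)\le\int fu_m\,d\nu_m=\int fu_m\,d\nu+O(d_m^{1/2})\longrightarrow\mathcal E(u,u).$$
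So $u_m\to u$ strongly in $W^{1,2}$, and $Du_m\to Du$ a.e. along a subsequence.

In (2.2), bound the right side below by replacing $\nu_m$ with $\nu$, and pass to the limit along this subsequence. Use weak lower semicontinuity for the first four terms. For the last term use Fatou's lemma and the definition of $\kappa_U$. This gives $\|\Theta u\|_2\le\|f\|_2$.

For general $f$, take bounded $f_n\to f$ in $L^2$. The estimate for differences shows that $R_\lambda f_n\to R_\lambda f$ in $\mathcal W^2$. Fatou's lemma and the lower semicontinuity of $\kappa_U(x,\cdot)$ finish the proof. ∎

In infinite dimension $Kw$ is not given by a pointwise formula in $Dw$ and $D^2w$, so its locality needs a proof. We adapt the argument for the Skorokhod integral in [Nu, §1.3].

**Lemma 2.3.** *If $w\in D(K)$, then $Dw$, $D^2w$ and $Kw$ vanish $\nu$-a.e. on $\{w=0\}$.*

*Proof.* Fix $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$. For $v\in W^{1,2}$, the functions $\int_0^v\theta(s/\varepsilon)ds$ tend to $0$ in $L^2$ as $\varepsilon\to0$. Their gradients $\theta(v/\varepsilon)Dv$ tend to $1_{\{v=0\}}Dv$ in $L^2$. Since $D$ is closed, $Dv=0$ a.e. on $\{v=0\}$. Apply this to $w$, and then to each $D_kw$, which lies in $W^{1,2}$ by Proposition 2.2. This proves the claims for $Dw$ and $D^2w$.

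Let $\eta_\varepsilon=\theta(|Dw|^2/\varepsilon^2)$. The map $h\mapsto\theta(|h|^2/\varepsilon^2)$ belongs to $C_b^1(H)$. Approximating $w$ in $\mathcal W^2$ therefore shows that $\eta_\varepsilon\in W^{1,2}$ and
$$D\eta_\varepsilon=2\varepsilon^{-2}\theta'(|Dw|^2/\varepsilon^2)\,D^2w\,Dw.$$
For $\varphi\in\mathcal FC_b^\infty$ we obtain
$$\Big|\int\varphi\eta_\varepsilon Kw\,d\nu\Big|=\frac12\Big|\int\langle Dw,D(\varphi\eta_\varepsilon)\rangle d\nu\Big|\le C\varepsilon+C\int_{\{0<|Dw|\le\varepsilon\}}\|D^2w\|\,d\nu\longrightarrow0.$$
Since $\eta_\varepsilon\to1_{\{Dw=0\}}$ boundedly and $\mathcal FC_b^\infty$ is dense in $L^2(\nu)$, we conclude that $Kw=0$ a.e. on $\{Dw=0\}$. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $f\in L^2(\nu)$ and $a>0$. There are a measurable set $E$ and a function $g$ with $|g|\le a$ such that*
$$a\,\nu(E)\le\int_E|f|\,d\nu,\qquad\text{and}\qquad f=g,\quad\Theta R_\lambda f=\Theta R_\lambda g\quad\text{a.e. on }E^c.$$

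*Proof.* The functional $g\mapsto\int(f-g)R_\lambda(f-g)\,d\nu$ is convex and continuous. It attains its minimum on the weakly compact convex set $\{|g|\le a\}\subset L^2(\nu)$. Let $g$ be a minimizer, and put $w=R_\lambda(f-g)$ and $E=\{w\ne0\}$.

The first variation gives $\int w(g'-g)\,d\nu\le0$ whenever $|g'|\le a$. Taking $g'=a\operatorname{sgn}w$ shows that $g=a\operatorname{sgn}w$ a.e. on $E$. Next,
$$\int(f-g)\tanh(w/\varepsilon)\,d\nu=\mathcal E\big(w,\tanh(w/\varepsilon)\big)\ge0.$$
Letting $\varepsilon\to0$ gives $a\nu(E)\le\int_E|f|\,d\nu$.

Finally, $f-g=\lambda w-Kw$ and $R_\lambda f-R_\lambda g=w$. By Lemma 2.3, a.e. on $E^c$ we have $f=g$, and $R_\lambda f$ and $R_\lambda g$ agree there together with their first and second derivatives. ∎

For $r,s\ge0$ and $a>0$, define
$$\Lambda_a(r,s)=\begin{cases}s^2-r^2,&r+s\le a,\\ a^2-2ar,&r+s>a.\end{cases}$$
Since $a^2-2ar=(a-r)^2-r^2$, we have
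$$a^21_{\{r+s>a\}}-2ar\le\Lambda_a(r,s)\le a^2-2ar,\qquad\Lambda_a(r,s)\le s^2-r^2\ \text{ if }r\le a.\tag{3.1}$$

**Lemma 3.2** ([Bu, BM]). *For $1<p<2$ and $r,s\ge0$, put $B_p(r,s)=\big(s-\frac r{p-1}\big)(r+s)^{p-1}$. Then*
$$\int_0^\infty a^{p-3}\Lambda_a(r,s)\,da=\frac{2B_p(r,s)}{p(2-p)},\qquad s^p-\frac{r^p}{(p-1)^p}\le p^{2-p}B_p(r,s).$$
*Also $\int_0^\infty a^{p-3}|\Lambda_a(r,s)|\,da\le C_p(r+s)^p$.*

*Proof.* By homogeneity, assume $r+s=1$. Splitting the integral at $a=1$ gives the absolute bound and the value
$$\frac1p-\frac{2r}{p-1}+\frac{s-r}{2-p}=\frac2{p(2-p)}\Big(s-\frac r{p-1}\Big).$$

For the inequality, set
$$k(r)=(1-r)^p-(p-1)^{-p}r^p-p^{2-p}\Big(1-\frac{pr}{p-1}\Big).$$
At $r_0=1-1/p$ we have $k=k'=0$ and $k''<0$. Also $k''$ is increasing on $(0,1)$. So for some $r_1>r_0$, the function $k$ is concave and nonpositive on $[0,r_1]$ and convex on $[r_1,1]$. It remains to check $k(1)\le0$. This is the inequality
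$$p^{2-p}(p-1)^{p-1}\le(2-p)p+(p-1)^2=1,$$
which follows from the weighted arithmetic–geometric mean inequality. ∎

*Proof of Theorem A.* The case $p=2$ of (1.2) is Proposition 2.2. Let $f\in L^2(\nu)$ and $u=R_\lambda f$. For $a>0$, take $E$ and $g$ from Lemma 3.1. By (3.1) and Proposition 2.2 applied to $g$,
$$\begin{aligned}\int\Lambda_a(|f|,\Theta u)\,d\nu
&\le\int_E(a^2-2a|f|)\,d\nu+\int_{E^c}\big((\Theta R_\lambda g)^2-g^2\big)d\nu\\
&\le\int_E(a^2-2a|f|)\,d\nu+\int_Eg^2\,d\nu\\
&\le2a\Big(a\nu(E)-\int_E|f|\,d\nu\Big)\le0.\end{aligned}$$
The first inequality in (3.1) now gives (1.3).

For $1<p<2$, multiply by $a^{p-3}$ and integrate in $a$. Lemma 3.2 and Fubini's theorem give $\int B_p(|f|,\Theta u)\,d\nu\le0$, and hence (1.2).

For $f\in L^p$, choose $f_n\in L^2$ with $f_n\to f$ in $L^p$. The estimate for differences shows that $R_\lambda f_n\to R_\lambda f$ in $\mathcal W^p$. Fatou's lemma along an a.e. convergent subsequence gives (1.2) for $f$. ∎

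## 4. The exact norm

**Lemma 4.1.** *Let $1<p<\infty$. There are smooth periodic functions $\phi$ on Euclidean spaces for which the ratio $\|D^2\phi\|_{L^p}/\|\Delta\phi\|_{L^p}$, computed over a period cell, is arbitrarily close to $1/(p-1)$.*

*Proof.* Let $n>2p$ and $\gamma=2-n/p$. On $\mathbb R^n\setminus\{0\}$,
$$\|D^2|\xi|^\gamma\|=|\gamma|\big((\gamma-1)^2+n-1\big)^{1/2}|\xi|^{-n/p},\qquad\big|\Delta|\xi|^\gamma\big|=|\gamma|(n-n/p)|\xi|^{-n/p}.$$
Take $\phi=|\xi|^\gamma\chi(T^{-1}\log|\xi|)$ with $0\ne\chi\in C_c^\infty(\mathbb R)$. In $D^2\phi$ and $\Delta\phi$, the terms without derivatives of $\chi$ have $L^p$ norm of order $T^{1/p}$. The other terms have norm $O(T^{1/p-1})$. As $T\to\infty$, the ratio therefore tends to
$$\frac{\big((n/p-1)^2+n-1\big)^{1/2}}{n-n/p}.$$
This tends to $1/(p-1)$ as $n\to\infty$. Finally, extend $\phi$ periodically from a large cube containing its support. ∎

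*Proof of Theorem B.* The upper bound follows from (1.2). For the lower bound, fix a smooth periodic $\phi$ on $\mathbb R^n$. Write $\Pi x=(x_1,\dots,x_n)$, and for $0<\varepsilon<1$ put
$$\psi_\varepsilon(x)=\varepsilon^2\phi(\Pi x/\varepsilon),\qquad f_\varepsilon(x)=-\tfrac12(\Delta\phi)(\Pi x/\varepsilon).$$
Under (H), $\psi_\varepsilon$ need not belong to $D(K)$. We claim nevertheless that
$$\|D^2R_\lambda f_\varepsilon-D^2\psi_\varepsilon\|_1\le C\varepsilon^{1/4}.\tag{4.1}$$
Here and below, constants are independent of $\varepsilon$ and $m$.

Let $b_{m,k}=x_k/\lambda_k+2D_kU_m$. For $y\perp e_k$, the function $\varrho(t)=\exp(-2U_m(y+te_k)-t^2/(2\lambda_k))$ is log-concave and at most $1$. Hence $\int|b_{m,k}|\varrho\,dt=\int|\varrho'|\,dt\le2$. Integrating in $y$ gives
$$\int|b_{m,k}|\,d\nu_m\le2Z^{-1}(2\pi\lambda_k)^{-1/2}.$$
By (F1), $(\lambda-K_m)\psi_\varepsilon=f_\varepsilon+h_m$, where
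$$h_m=\lambda\psi_\varepsilon+\frac\varepsilon2\sum_{k\le n}b_{m,k}\,(\partial_k\phi)(\Pi x/\varepsilon)\in L^2(\nu_m),\qquad\|h_m\|_{L^1(\nu_m)}\le C\varepsilon.$$
Put
$$M_m=D^2(\lambda-K_m)^{-1}h_m=D^2\psi_\varepsilon-D^2(\lambda-K_m)^{-1}f_\varepsilon.$$
The first expression and (1.3), applied to the potential $U_m$, give $\nu_m(\|M_m\|>\sqrt\varepsilon)\le C\sqrt\varepsilon$. The second expression and (2.2) give $\|M_m\|_2\le C$. Since $\nu\le\nu_m$, Cauchy–Schwarz yields $\|M_m\|_1\le\sqrt\varepsilon+C\varepsilon^{1/4}$. The weak convergence in Proposition 2.2 now gives (4.1).

The Hessians $D^2\psi_\varepsilon$ are uniformly bounded. By (4.1) and the inequality $s^p\ge r^p-pr^{p-1}|s-r|$,
$$\|D^2R_\lambda f_\varepsilon\|_p^p\ge\|D^2\psi_\varepsilon\|_p^p-C\varepsilon^{1/4}.$$
The measure $\Pi_*\nu$ has a Lebesgue density. So for continuous periodic $G$, the integral $\int G(\Pi x/\varepsilon)\,d\nu$ tends to the mean of $G$, by the Riemann–Lebesgue lemma. Consequently
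$$\liminf_{\varepsilon\to0}\frac{\|D^2R_\lambda f_\varepsilon\|_p}{\|f_\varepsilon\|_p}\ge2\,\frac{\|D^2\phi\|_{L^p}}{\|\Delta\phi\|_{L^p}}.$$
Lemma 4.1 completes the proof. ∎

**Corollary 4.2.** *Assume (H), and let $U\in C^2(H)$ have Lipschitz gradient. For a finite sum $F=\sum F_ke_k$ with $F_k\in\mathcal FC_b^\infty$, let $\delta F=\sum_k(b_kF_k-D_kF_k)$, so that $\delta$ is the adjoint of $D$. Then for $2\le q<\infty$,*
$$\|\delta F\|_q\le(q-1)\Big\|\big(\|DF\|^2+|Q^{-1/2}F|^2+2\langle D^2U\,F,F\rangle\big)^{1/2}\Big\|_q.$$
*The constant $q-1$ is optimal.*

*Proof.* Let $G_F$ be the function inside the norm on the right. For $u\in\mathcal FC_b^3$ we have $\delta Du=-2Ku$ and $D_k\delta Du=\delta DD_ku+\sum_l(D_kb_l)D_lu$. Two integrations by parts give
$$-2\int Ku\,\delta F\,d\nu=\int\Big(\operatorname{Tr}(DF\,D^2u)+\langle(Q^{-1}+2D^2U)F,Du\rangle\Big)d\nu.$$
By (F2) this extends to $u\in D(K)$. The integrand on the right is at most $2G_F\,\Theta u$ in absolute value.

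Take $u=R_\lambda f$ with $f$ bounded, and let $p=q/(q-1)$. Theorem A gives
$$\Big|\int f\,\delta F\,d\nu\Big|\le(q-1)\|G_F\|_q\|f\|_p+\lambda\|Du\|_2\|F\|_2.$$
Since $\lambda\|Du\|_2\le\sqrt\lambda\,\|f\|_2$, letting $\lambda\to0$ proves the inequality.

For $F=D\psi_\varepsilon$, the ratio $\|\delta F\|_q/\|G_F\|_q$ tends to $\|\Delta\phi\|_{L^q}/\|D^2\phi\|_{L^q}$ as $\varepsilon\to0$. Lemma 4.1 with exponent $q$ gives optimality. ∎

For comparison, [CCLZ] prove $\|\delta F\|_q\le\sqrt q\,|\mathbb EF|+48q\|DF\|_q$ for the standard Gaussian measure.

## 5. Failure for $p>2$

### 5.1 A three-dimensional model

Write points of $\mathbb R^3$ as $\zeta=(z,y)\in\mathbb C\times\mathbb R$. For a smooth convex function $W$, set
$$L_W=\Delta-y\partial_y-\nabla W\cdot\nabla,\qquad dm_W=e^{-W-y^2/2}d\zeta,$$
and
$$N_1\varphi=\|D^2\varphi\|,\qquad N_2\varphi=|\partial_y\varphi|,\qquad N_3\varphi=\langle D^2W\,\nabla\varphi,\nabla\varphi\rangle^{1/2}.$$
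Call $(W,\varphi)$ an *admissible pair* if:

* $\varphi\in C_c^\infty(\mathbb R^3)$;
* $W:\mathbb R^3\to[0,\infty)$ is smooth and convex, with bounded first and second derivatives;
* there is $v\in\mathbb C\times\{0\}$ such that $W=0$ on the ball $B(\tau v,\tau)$ for all $\tau\ge2$.

**Proposition 5.1.** *For every $p>2$ and $M>0$ there is an admissible pair with*
$$\min_{i=1,2,3}\|N_i\varphi\|_{L^p(m_W)}>M\|L_W\varphi\|_{L^p(m_W)}.\tag{5.1}$$

We start from the classical harmonic function of a convex sector, which can be cut off at arbitrarily small cost when $p>2$. This function does not depend on $y$, so it says nothing about $N_2$. We therefore perturb the function and the potential together, in such a way that the first-order errors cancel.

*Proof.* **Step 1: a potential on a sector.** Fix $1<\beta<2-2/p$. The sector $S=\{re^{i\theta}:r>0,\ 0<\theta<\pi/\beta\}$ is convex. The map $z\mapsto z^\beta=s+it$ sends it conformally onto $\{t>0\}$. Put
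$$J=|\nabla s|^2=|\nabla t|^2=\beta^2(s^2+t^2)^{1-1/\beta},\qquad\rho=t^{1/\beta}=r(\sin\beta\theta)^{1/\beta}.$$
In the polar frame $(e_r,e_\theta)$, the Hessian of a function $rh(\theta)$ is $r^{-1}(h+h'')\,e_\theta\otimes e_\theta$. Therefore
$$D^2\rho=-(\beta-1)r^{-1}(\sin\beta\theta)^{1/\beta-2}\,e_\theta\otimes e_\theta.$$

On the convex open set $\mathcal O=S\times\mathbb R$, define
$$G=\sqrt{1+y^2}+\rho^{-1}-\rho.$$
Its Hessian in $z$ is $2\rho^{-3}\nabla\rho\otimes\nabla\rho-(1+\rho^{-2})D^2\rho$. Since $\partial_r\rho>0$, this is positive definite. Hence $D^2G$ is positive definite on $\mathcal O$.

Choose a smooth convex $\Psi$ with $\Psi=0$ on $(-\infty,0]$ and $\Psi'=1$ on $[1,\infty)$. Let $W_0=\Psi(G)$. This function is smooth, convex and nonnegative on $\mathcal O$. It satisfies $W_0\ge G-1$ and depends only on $(t,y)$.

By homogeneity of $\rho$, there is $z_0$ such that the disc of radius $2$ about $z_0$ lies in $S$ and $\rho\ge3$ on it. Let $v=(z_0,0)$. For $\tau\ge2$, on $B(\tau v,2\tau)$ we have $\rho\ge3\tau$ and $|y|\le2\tau$. Thus $G<0$ and $W_0=0$ on these balls.

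In the coordinates $(s,t,y)$ we have $d\zeta=J^{-1}ds\,dt\,dy$ and
$$L_0:=L_{W_0}=J\big(\partial_s^2+\partial_t^2-(\partial_tW_0)\partial_t\big)+\partial_y^2-(y+\partial_yW_0)\partial_y.\tag{5.2}$$
In particular $L_0s=0$.

**Step 2: cutting off $s$.** Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For large $R$ put
$$\varphi_R=s\,\chi(s/R)\,\chi(t/R)\,\big(1-\chi(Rt)\big)\,\chi(4y/R^{1/\beta})\in C_c^\infty(\mathcal O).$$
We claim that
$$\|L_0\varphi_R\|_{L^p(m_{W_0})}\to0\qquad\text{as }R\to\infty.\tag{5.3}$$

On the support of $\varphi_R$ we have $|s|\le2R$, $R^{-1}\le t\le2R$ and $|y|\le R^{1/\beta}/2$. So both $\sup|L_0\varphi_R|$ and the volume of the support grow at most polynomially in $R$. Where $t\le2/R$ or $|y|\ge R^{1/\beta}/4$, the density of $m_{W_0}$ is at most $C\exp(-cR^{1/\beta})$. The contribution of these regions therefore tends to $0$.

On the remaining region, $\varphi_R=s\chi(s/R)\chi(t/R)$. There $\partial_t\varphi_R\ne0$ forces $t\ge R$, which for large $R$ implies $G<0$ and $\partial_tW_0=0$. Thus (5.2) gives $|L_0\varphi_R|\le CJ/R$. The contribution of this region to the $p$-th power of the norm is at most
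$$CR^{-p}\int_0^{2R}\!\!\int_{-2R}^{2R}J^{p-1}\,ds\,dt\le CR^{\,p-2(p-1)/\beta}.$$
The exponent is negative by the choice of $\beta$. This proves (5.3).

**Step 3: creating dependence on $y$.** Let
$$\Sigma=\{|s|\le1,\ \tfrac12\le t\le1,\ |y|\le1\}\subset\mathcal O.$$
On this compact set $G\ge1$, so $W_0\ge c$ and $D^2W_0\ge cI$ there for some $c>0$. Choose a nonzero $\omega\in C_c^\infty(\operatorname{int}\Sigma)$ that is odd in $s$. Since $\omega$ has compact support, $\partial_y\omega\not\equiv0$. Define
$$Y(s,t,y)=\int_{-\infty}^s(J^{-1}L_0\omega)(s',t,y)\,ds'.$$
By (5.2) the integrand is odd in $s'$. Hence $Y\in C_c^\infty(\operatorname{int}\Sigma)$, and
$$\nabla Y\cdot\nabla s=J\partial_sY=L_0\omega.\tag{5.4}$$

For small $\eta>0$, the function $W_\eta=W_0+\eta Y$ is convex and nonnegative on $\mathcal O$, and it vanishes on the balls $B(\tau v,2\tau)$, $\tau\geq 2$. The measures $m_{W_\eta}$ and $m_{W_0}$ are comparable, uniformly in $\eta$.

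Take $R$ so large that $\varphi_R=s$ near $\Sigma$, and put $\varphi=\varphi_R+\eta\omega$. By (5.4),
$$L_{W_\eta}\varphi=L_0\varphi_R-\eta^2\,\nabla Y\cdot\nabla\omega.$$
By (5.3) we can choose $R=R(\eta)$ so that $\|L_{W_\eta}\varphi\|_{L^p(m_{W_\eta})}\le C\eta^2$.

On $\Sigma$ we have $\varphi=s+\eta\omega$, and neither $\nabla s$ nor $D^2s$ vanishes. Hence, for small $\eta$, the norms of $N_1\varphi$ and $N_3\varphi$ are bounded below by a positive constant. The norm of $N_2\varphi$ is at least $c'\eta$, with $c'>0$ independent of $\eta$. So (5.1) holds for $(W_\eta,\varphi)$ when $\eta$ is small. Fix such an $\eta$.

**Step 4: extension to $\mathbb R^3$.** Let $\mathcal K\subset\mathcal O$ be a compact neighbourhood of $\operatorname{supp}\varphi$, and put
$$\widetilde W(\zeta)=\max\Big\{0,\ \sup_{\zeta'\in\mathcal K}\big[W_\eta(\zeta')+\nabla W_\eta(\zeta')\cdot(\zeta-\zeta')\big]\Big\}.$$
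This function is convex and Lipschitz on $\mathbb R^3$. It satisfies $0\le\widetilde W\le W_\eta$ on $\mathcal O$, and $\widetilde W=W_\eta$ on $\mathcal K$.

Let $W$ be the convolution of $\widetilde W$ with a nonnegative mollifier of radius less than $1$. Then $(W,\varphi)$ is admissible. As the radius tends to $0$, $W\to W_\eta$ in $C^2$ on $\operatorname{supp}\varphi$. So (5.1) holds for a small enough radius. ∎

### 5.2 Proof of Theorem C

For a fixed admissible pair, (5.1) holds on an open set of exponents $p$. By Proposition 5.1, for each $M\in\mathbb N$ countably many such sets cover $(2,\infty)$. So there is a countable family of admissible pairs such that, for every $p>2$ and every $M$, some member satisfies (5.1). List this family as $(W_j,\varphi_j)_{j\ge1}$, with each member repeated infinitely often. Let $v_j=(v_{j,1},v_{j,2},0)$ be the corresponding vectors.

**Construction of $U$.** We choose disjoint triples of distinct indices $(i_{j,1},i_{j,2},k_j)$ inductively. At stage $j$, first pick unused indices $i_{j,1},i_{j,2}$. For a large unused index $k_j$, to be fixed below, put $\varepsilon_j=\lambda_{k_j}^{1/2}$ and
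$$T_jx=\varepsilon_j^{-1}(x_{i_{j,1}},x_{i_{j,2}},x_{k_j})+\varepsilon_j^{-3/2}v_j,\qquad U^{(j)}=\tfrac12W_j\circ T_j,$$
$$P_j(\zeta)=\sum_{l=1}^2\frac{\varepsilon_j^2\zeta_l^2-2\varepsilon_j^{1/2}v_{j,l}\zeta_l}{2\lambda_{i_{j,l}}}.$$
Note that $\varepsilon_j\to0$ as $k_j\to\infty$. For small $\varepsilon_j$, admissibility shows that $U^{(j)}$ vanishes on $\{|x|<\varepsilon_j^{-1/2}\}$ and that
$$U^{(j)}+|DU^{(j)}|+\|D^2U^{(j)}\|\le C_j\varepsilon_j^{-2}(1+|x|),$$
with $C_j$ independent of $k_j$. Also $\mu(|x|\ge\varepsilon^{-1/2})\le Ce^{-c/\varepsilon}$. We can therefore fix $k_j$ so large that
$$\varepsilon_j^{-1/2}\ge j+1,\qquad\|U^{(j)}\|_{W^{2,j}(H,\mu)}\le2^{-j},\qquad\|P_j\|_{C^1(\operatorname{supp}\varphi_j)}\le1/j.$$
Here the $W^{2,j}$ norm is the sum of the $L^j(\mu)$ norms of the function, its gradient and its Hessian.

Let $U=\sum_jU^{(j)}$. The sum is finite on every ball, so $U$ is smooth, convex and nonnegative. The series converges in every $W^{2,q}(H,\mu)$ with $q<\infty$. In particular (F1) applies.

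**The estimates fail.** The triples are disjoint, so $U-U^{(j)}$ does not depend on the coordinates of the $j$-th triple. A change of variables gives
$$(T_j)_*\nu=c_j\,e^{-P_j}m_{W_j}$$
for some constant $c_j>0$. Let $u_j=\varepsilon_j^2\,\varphi_j\circ T_j\in\mathcal FC_b^\infty$. By (F1),
$$f_j:=\lambda u_j-Ku_j=\Big(\lambda\varepsilon_j^2\varphi_j-\tfrac12L_{W_j}\varphi_j+\tfrac12\nabla P_j\cdot\nabla\varphi_j\Big)\circ T_j.$$
Moreover,
$$S_1u_j=(N_1\varphi_j)\circ T_j,\qquad S_2u_j\ge(N_2\varphi_j)\circ T_j,\qquad S_3u_j=2^{-1/2}(N_3\varphi_j)\circ T_j.$$

Fix $2<p<\infty$, $\lambda>0$ and $i\in\{1,2,3\}$. Suppose that $\|S_iR_\lambda f\|_p\le C\|f\|_p$ for all $f\in L^p(\nu)$. Apply this to $f_j$ and cancel the factor $c_j^{1/p}$. Then let $j\to\infty$ through the indices at which a given pair $(W,\varphi)$ occurs. We obtain
$$2^{-1/2}\|N_i\varphi\|_{L^p(m_W)}\le\tfrac C2\|L_W\varphi\|_{L^p(m_W)}$$
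for every pair in the family. This contradicts (5.1) with $M\ge C$.

**Residuality.** The map $\sigma_i(f)=\|S_iR_\lambda f\|_p\in[0,\infty]$ is a seminorm on $L^p(\nu)$, and we have just shown that it is unbounded on the unit ball. It is lower semicontinuous: convergence of the data in $L^p$ implies convergence of the solutions in $\mathcal W^2$ by Proposition 2.2, and Fatou's lemma applies.

The sets $\{\sigma_i\le n\}$ are therefore closed. They have empty interior, since otherwise $\sigma_i$ would be bounded on a ball about $0$. By Baire's theorem, $\sigma_1=\sigma_2=\sigma_3=\infty$ on a dense $G_\delta$ subset of $L^p(\nu)$. ∎
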